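\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Universal Fermi-edge singularity of the 1D Hubbard model
in the $U\to+\infty$ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sum of the local photoemission and inverse photoemission
spectra of the one-dimensional Hubbard model in the $U\to+\infty$ limit diverges,
at a distance $\varepsilon$ from the Fermi energy, as
$G(3/2)^4/[2\pi\sqrt{2t\varepsilon\ln(t/\varepsilon)}]$, where $G$ is the Barnes
function. The amplitude is the same for every translation-invariant spin state
and every filling $0<n<1$. For the Heisenberg ground state we prove that the spin
weights are analytic away from $Q=\pm\pi/2$ and that each spectrum carries a
nonzero share of the divergence, and we expand both spectra to all orders in
$1/\ln(t/\varepsilon)$. The exponent $-3/8$ can appear only beyond all orders of
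this expansion.
\end{abstract}
\maketitle

In a Luttinger liquid \cite{haldane} the local spectral functions for adding and
removing an electron,
\begin{equation}
A(\omega)=\sum_{f,\sigma}|\langle f|a^\dagger_{0\sigma}|0\rangle|^2
 \delta(\omega-E_f+E_0),\qquad
B(\omega)=\sum_{f,\sigma}|\langle f|a_{0\sigma}|0\rangle|^2
 \delta(\omega-E_0+E_f),
\end{equation}
vanish as a power of $\varepsilon=|\omega-\varepsilon_F|$. For the Hubbard chain
the power tends to $1/8$ at large $U$ \cite{OS,FK}. Penc, Mila and Shiba
\cite{PMS} found that this suppression is confined to
$\varepsilon\lesssim t^2/U$. For $U\to+\infty$ it gives way to a divergence, to
which they assigned the exponent $-3/8$. A stronger divergence,
$(\varepsilon|\ln\varepsilon|)^{-1/2}$, was later obtained for completely
disordered spins \cite{CZ,FB}. Matveev, Furusaki and Glazman \cite{MFG} then
argued by bosonization that this form also holds in the antiferromagnetic ground
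state, where the $-3/8$ term is subleading. Their prefactor contains an
undetermined cutoff. It also contains a spin correlation function at one
momentum, which is taken to be regular and nonzero on numerical evidence. The
determinant representations of Refs.~\cite{IPA,GQBZ} do not fill this gap, since
they describe uncorrelated spins. What is the amplitude of the singularity, and
how does it depend on the state of the spins?

In this Letter we answer both questions, with proofs. Put
\[
\varepsilon_F=-2t\cos\pi n,\qquad u_c=2t\sin\pi n,\qquad
\varepsilon_0=4t\sin^2\pi n,\qquad \ell=\ln(\varepsilon_0/\varepsilon),
\]
where $0<n<1$ is the filling. Our main result is that, for every
translation-invariant spin state,
\begin{equation}
A(\varepsilon_F+\varepsilon)+B(\varepsilon_F-\varepsilon)
={\cal N}(\varepsilon)\,[1+O(\ell^{-1/2})],\qquad
{\cal N}(\varepsilon)=\frac{G(3/2)^4}{2\pi\sqrt{2t\varepsilon\ell}}
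\simeq\frac{0.1471}{\sqrt{t\varepsilon\ell}},
\label{main}
\end{equation}
with an error bound that does not depend on that state. For the Heisenberg ground
state we prove in addition that $A/{\cal N}\to\gamma$ and $B/{\cal N}\to1-\gamma$,
with $0.027<\gamma<0.172$, and we obtain all the corrections in powers of
$1/\ell$.

We consider $N$ electrons on a ring of $L$ sites with
\[
H=-t\sum_{j,\sigma}(a^\dagger_{j+1,\sigma}a_{j\sigma}+{\rm h.c.})
+U\sum_jn_{j\uparrow}n_{j\downarrow}.
\]
The limit $U\to+\infty$ is taken first, and then $L\to\infty$ as a weak limit of
spectral measures. At finite $L$, $n$ stands for $N/L$. The letter $K$ denotes
constants that depend only on $t$ and the limiting filling.

Without double occupancy, a state is a combination of products of a spinless
fermion state and a state $\chi$ of $N$ ordered spins \cite{OS}. A hop from site
$L-1$ to site $0$ applies the shift
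$\hat T|\sigma_1\dots\sigma_N\rangle=|\sigma_N\sigma_1\dots\sigma_{N-1}\rangle$.
If $\hat T\chi=e^{iQ_0}\chi$, the fermions are therefore free, with
$kL\equiv Q_0$ modulo $2\pi$. The initial state is $\chi$ times the Fermi sea
\[
S_0=\Big\{k_*+\frac{2\pi}L\Big(j-\frac{N+1}2\Big),\ j=1,\dots,N\Big\},
\qquad |k_*|\le\pi/L .
\]
For the Hubbard ground state with $N\equiv2$ modulo 4, $\chi$ is the Heisenberg
ground state and $Q_0=\pi$. By a \emph{spin state} we mean any sequence of
eigenvectors of $\hat T$, or of mixtures of them, whose local correlations
converge as $N\to\infty$. Every translation-invariant state of the infinite spin
chain arises in this way, by restricting it to $N$ sites and averaging over
$\hat T$.

In the lower Hubbard band $a^\dagger_{0\sigma}=b_0^\dagger\hat Z_\sigma^\dagger$,
where $b_0^\dagger$ creates a spinless fermion and $\hat Z^\dagger_\sigma$ puts a
spin $\sigma$ in front of the chain. We resolve the final spin state into
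eigenvectors of $\hat T$ with eigenvalue $e^{iQ'}$, and set
$Q=Q'-Q_0+\pi\in(-\pi,\pi]$. As in Ref.~\cite{PMS}, this gives
\begin{equation}
A(\varepsilon_F+\varepsilon)=\int\rho^+_Q(\varepsilon)\,d\mu_+(Q),\qquad
B(\varepsilon_F-\varepsilon)=\int\rho^-_Q(\varepsilon)\,d\mu_-(Q).
\label{fact}
\end{equation}
The positive measures $\mu_\pm$ are the distributions of $Q$ in
$\hat Z^\dagger_\sigma\chi$ and $\hat Z_\sigma\chi$, summed over $\sigma$. The
functions $\rho_Q^\pm$ are the spectral densities of $b_0^\dagger$ and $b_0$
acting on $S_0$ when the final fermions have the twist $Q'$. For a mixture,
Eq.~(\ref{fact}) is also averaged over $Q_0$, which will drop out of
$\rho^\pm_Q$ as $L\to\infty$.

We treat the spin weights first. Let
$\Pi_m|\sigma_1\dots\sigma_{m+1}\rangle=|\sigma_{m+1}\sigma_1\dots\sigma_m\rangle$
be the cyclic permutation of $m+1$ neighboring spins, and let
$w_m=\langle\Pi_m\rangle$. Acting on basis states, one finds
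$\sum_\sigma\hat Z_\sigma^\dagger\hat T^m\hat Z_\sigma\hat T^{-m}=\Pi_m$ and
$\sum_\sigma\hat Z_\sigma\hat T^{m+1}\hat Z_\sigma^\dagger\hat T^{-m-1}=\Pi_m^{-1}$.
Hence, for $m\ge0$ (see also Refs.~\cite{SP,PHMS}),
\begin{equation}
\int e^{imQ}d\mu_-=(-1)^mw_m,\qquad
\int e^{i(m+1)Q}d\mu_+=-(-1)^mw_m^*,\qquad \int d\mu_+=2 .
\label{mom}
\end{equation}
In particular $\mu_\pm$ converge weakly as $N\to\infty$. Nothing more about the
spins is needed for Eq.~(\ref{main}).

To separate $A$ from $B$ in the Heisenberg ground state, we need the regularity
of $\mu_\pm$ at $Q=0$. It will follow from a spectral representation:
\emph{there is a complex measure $\nu$ on $[-1,1]$ such that}
\begin{equation}
w_m=\int_{-1}^1(ix)^m\,d\nu(x)\quad(m\ge0),\qquad
\|\nu\|\le\sqrt{2\ln2},
\label{rep}
\end{equation}
\emph{where $\|\nu\|$ is the total variation.} The proof combines reflection
positivity \cite{DLS} with a transfer operator along the chain \cite{suzuki}. We
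write that operator on a space of bond histories, as was recently done for the
spin-1 chain \cite{histories}.

For even $N$, rotate spin $j$ by $Y^j$, with $Y=i\sigma^y$. The operator
$e_j=1-P_{j,j+1}$, where $P_{j,j+1}$ exchanges two spins, becomes
$|\iota\rangle\langle\iota|=\sum_{ab}E_{ab}\otimes E_{ab}$. Here
$|\iota\rangle=|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle$ and
$E_{ab}=|a\rangle\langle b|$. Define
\[
\psi_N=e^{\beta\sum_je_j}\,(|d\rangle+|d'\rangle),
\]
where $d$ and $d'$ are the two coverings of the ring by pairs $\iota$. By the
Marshall sign rule, $\psi_N$ tends in direction to the ground state as
$\beta\to\infty$.

The limits $\beta\to\infty$ and $N\to\infty$ can be exchanged. Indeed, expanding
the exponentials in $\langle\psi_N|O|\psi_N\rangle$ gives a gas of loops of weight
2 on a cylinder \cite{AN}. For a local $O$, the normalized expectation is the
average of a bounded function of the way in which the loops connect finitely many
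points. The loops are the cluster boundaries of the self-dual quantum
random-cluster model with $q=4$, and $d,d'$ make each end of the cylinder free or
wired. The law in any box therefore lies between those with free and wired
boundary conditions. By Theorem 1.5 of Ref.~\cite{DLM}, these two have the same
infinite-volume limit, which has no infinite cluster. By self-duality it has no
infinite dual cluster either, so all loops are finite. Thus $\langle O\rangle$ has
a single limit as $N$ and $\beta$ tend to infinity in any manner. We may
therefore let $N\to\infty$ first.

A history of a bond consists of a label in $\{0,\uparrow,\downarrow\}$ and a finite
set of times in $(0,\beta)$, each carrying a matrix $E_{ab}$. With Lebesgue
measure for the times, the histories form a space of finite measure. Let $X,X'$
be the histories of the two bonds at a site. If one label is $0$ and the other is
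$\tau\ne0$, set $M_\sigma(X,X')=\langle\sigma|{\cal T}\prod E_{ab}|\tau\rangle$,
where the time-ordered product runs over the events of both histories. Otherwise
set $M_\sigma(X,X')=0$. These kernels are bounded, real and symmetric, so they
define self-adjoint Hilbert--Schmidt operators. Expanding the exponential gives
\[
\psi_N(\sigma_1,\dots,\sigma_N)={\rm tr}\,M_{\sigma_1}\cdots M_{\sigma_N}.
\]
The operators $\mathbb E=\sum_\sigma M_\sigma\otimes M_\sigma$ and
$\mathbb F=\sum_{\sigma'\sigma}Y_{\sigma'\sigma}M_{\sigma'}\otimes M_\sigma$ are
both self-adjoint. Rescale the $M_\sigma$ so that $\|\mathbb E\|=1$. For all even
$N\geq4$,
\[
{\rm Tr}\,\mathbb F^N=\langle\psi_N|Y^{\otimes N}|\psi_N\rangle
\le\|\psi_N\|^2={\rm Tr}\,\mathbb E^N ,
\]
and therefore $\|\mathbb F\|\le1$.

In the rotated basis, $\Pi_m$ applies $Y$ to each of the $m$ spins that move one
step to the right, and $Y^{-m}$ to the spin that moves back. Hence
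\[
\langle\psi_N|\Pi_m|\psi_N\rangle=\sum_{ab}(Y^{-m})_{ab}\,
{\rm Tr}\big[(M_a\otimes1)\,\mathbb F^m\,(1\otimes M_b)\,\mathbb E^{N-m-1}\big].
\]
Let $\Lambda_1,\dots,\Lambda_r$ be an orthonormal basis of the eigenvectors of
$\mathbb E$ with eigenvalues $s_i=\pm1$. Only these survive as $N\to\infty$, and
the normalized expectation tends to
\begin{equation}
w_m(\beta)=\frac1r\sum_{i=1}^r s_i\,
\langle v_i|(s_iY^{-1}\otimes\mathbb F)^m|v_i'\rangle ,
\label{wbeta}
\end{equation}
with $v_i=\sum_a|a\rangle\otimes(M_a\otimes1)\Lambda_i$ and
$v'_i=\sum_b|b\rangle\otimes(1\otimes M_b)\Lambda_i$. The operator
$Y^{-1}\otimes\mathbb F$ is an anti-Hermitian contraction. The spectral theorem
then gives $w_m(\beta)=\int(ix)^md\nu_\beta$ with
$\|\nu_\beta\|\le r^{-1}\sum_i\|v_i\|\,\|v_i'\|$. Moreover,
\[
\frac1r\sum_i\|v_i\|^2=\frac1r\sum_i\|v'_i\|^2
=\lim_{N\to\infty}\frac{\langle\iota\otimes\psi_N|\psi_{N+2}\rangle}{\|\psi_N\|^2}
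\le\sqrt{\langle e_1\rangle}=\sqrt{1-w_1(\beta)} .
\]
Here we used the Schwarz inequality and $\|\psi_{N+2}\|/\|\psi_N\|\to1$. In the
ground state $w_1=1-2\ln2$ \cite{hulthen}. A weak limit point of $\nu_\beta$ as
$\beta\to\infty$ therefore satisfies Eq.~(\ref{rep}).

Equation (\ref{rep}) shows that
\[
R(\zeta)=\sum_{m\ge0}w_m\zeta^m=\int\frac{d\nu(x)}{1-ix\zeta}
\]
is analytic outside the two half-lines $\zeta=iy$, $|y|\ge1$. The $w_m$ are real.
Abel summation of the Fourier series (\ref{mom}) shows that, away from
$Q=\pm\pi/2$, we have $d\mu_+=C(Q)\,dQ/2\pi$ and $d\mu_-=D(Q)\,dQ/2\pi$, with
\begin{equation}
C(Q)=2-\sum_\pm e^{\pm iQ}R(-e^{\pm iQ}),\qquad
D(Q)=-1+\sum_\pm R(-e^{\pm iQ}).
\label{CD}
\end{equation}
These densities are real analytic, and they continue to the whole strip
$|{\rm Re}\,Q|<\pi/2$. At $Q=0$,
\begin{equation}
C(0)=\gamma,\qquad D(0)=1-\gamma,\qquad
\gamma=2-2\int\frac{d\nu(x)}{1+ix}.
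\label{gamma}
\end{equation}

To show that neither number vanishes, we use one more moment. For spin $1/2$,
$\Pi_2+\Pi_2^{-1}=P_{12}+P_{23}+P_{13}-1$. Takahashi's result
$\langle P_{13}\rangle=1-8\ln2+\frac92\zeta(3)$ \cite{takahashi}, where $\zeta(3)$
is the Riemann zeta value, gives $w_2=1-6\ln2+\frac94\zeta(3)$. With $y=x^2\le1$,
direct expansion yields
\begin{align*}
\Big|\frac{20}{1+ix}-\big[12-6(ix)+9(ix)^2\big]\Big|^2
&=65-\frac{(1-y)(1-9y)^2}{1+y}\le65,\\
\Big|\frac{10}{1+ix}-\big[16-10(ix)+7(ix)^2\big]\Big|^2
&=41-\frac{(1-y)(5-26y+49y^2)}{1+y}\le41 .
\end{align*}
Integrating the expressions inside the moduli against $\nu$, we obtain
\[
\frac{16-10w_1+7w_2-\sqrt{82\ln2}}{10}\le R(-1)\le
\frac{12-6w_1+9w_2+\sqrt{130\ln2}}{20}.
\]
The two sides are $0.9144\ldots$ and $0.9861\ldots$, so that
\begin{equation}
0.027<\gamma<0.172 .
\label{bounds}
\end{equation}
The numerical estimates quoted in Ref.~\cite{MFG}, once summed over spin, are
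$C(0)\approx0.09$ and $D(0)\approx0.92$. They agree with Eqs.~(\ref{gamma}) and
(\ref{bounds}).

We come next to the charge. Define
\[
\alpha(\kappa)=2\kappa^2-\tfrac12,\qquad
\Phi(\kappa)=\big[G(\tfrac32+\kappa)\,G(\tfrac32-\kappa)\big]^2,\qquad
F(\kappa)=\frac{\Phi(\kappa)}{\Gamma(1+\alpha(\kappa))}.
\]
We shall prove that, in a fixed neighborhood of $\varepsilon=0$, the limit of
$\rho_Q^\pm$ is carried by $\varepsilon>0$ and has a density
\begin{equation}
\rho_Q^\pm(\varepsilon)=\frac{F(Q/2\pi)}{2\pi u_c}
\Big(\frac{\varepsilon}{\varepsilon_0}\Big)^{\alpha(Q/2\pi)}+O(1),
\label{charge}
\end{equation}
uniformly for $|Q|\le\pi$. The exponent and the organization of the states into
towers are due to Refs.~\cite{PMS,PHMS}. The summation identity used below, and
amplitudes of Barnes type, appear in Refs.~\cite{KKMST,barnes}. What we need in
addition is control of the error, pointwise in $\varepsilon$ and uniformly in $Q$.

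At $Q=\pi$ the twist does not change, $\rho_Q^\pm$ is the free density of states,
and Eq.~(\ref{charge}) is trivial. Fix $|Q|<\pi$. A final state is a set $S$ of
$N'=N\pm1$ momenta. Its weight is the Cauchy product \cite{PMS}
\begin{equation}
W(S)=\frac{\cos^{2\min(N,N')}(Q/2)}{L^{N+N'}}\;
\frac{\prod_{k<k'\in S_0}\sin^2\frac{k-k'}2\ \prod_{k<k'\in S}\sin^2\frac{k-k'}2}
{\prod_{k\in S_0,\,k'\in S}\sin^2\frac{k-k'}2}.
\label{cauchy}
\end{equation}

The low-lying sets $S$ are easily listed. Up to $O(1/L)$, the excitation energy
$\varepsilon(S)$ is the sum of $|2t\cos k+\varepsilon_F|$ over the occupied
momenta outside $[-\pi n,\pi n]$ and the empty ones inside. The total distance of
these momenta from the Fermi points is thus at most $K[\varepsilon(S)+K/L]$. For
small $\varepsilon(S)$, the set $S$ is then obtained in a unique way from a
densely packed set
\[
S_\kappa=\Big\{k_*+\frac{2\pi}L\Big(\kappa+j-\frac{N'+1}2\Big),\ j=1,\dots,N'\Big\},
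\qquad \kappa\in\frac Q{2\pi}+\mathbb Z,
\]
by creating particle-hole pairs separately at its two edges. At the right edge,
let the particles and holes lie at half-integer distances $a_i$ and $b_i$ from the
edge, in units of $2\pi/L$. These are the modified Frobenius coordinates of a
partition $\lambda$ of size $|\lambda|=\sum_i(a_i+b_i)$. The left edge gives a
partition $\tilde\lambda$. The total distance above equals
$(2\pi/L)[|\lambda|+|\tilde\lambda|+\kappa^2+O(1+|\kappa|)]$. For any small
$\delta>0$, all the states below some fixed positive energy are therefore among
those with
\begin{equation}
s\equiv\frac{2\pi}L(|\lambda|+|\tilde\lambda|)\le\delta,\qquad\kappa^2\le\delta L .
\label{range}
\end{equation}
We work in this range, where distinct labels $(\kappa,\lambda,\tilde\lambda)$ give
distinct states.

We begin with the weight of $S_\kappa$. Write $[y]=|\sin(\pi y/L)|$ and
$g(x)=\ln\frac{\sin(x/2)}{x/2}$. For $N'=N+1$ the denominator of
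Eq.~(\ref{cauchy}) is
$\prod_{j=1}^N([j-\frac12+\kappa][j-\frac12-\kappa])^{2(N+1-j)}$, and
$W(S_\kappa)\to1/L$ as $\kappa\to\frac12$. Using $G(x+1)=\Gamma(x)G(x)$ and
$\Gamma(\frac12+\kappa)\Gamma(\frac12-\kappa)=\pi/\cos\pi\kappa$, we find
\[
W(S_\kappa)=\frac{\Phi(\kappa)}L
\left[\frac{G(N+2)G(N+1)}{G(N+\frac32+\kappa)G(N+\frac32-\kappa)}\right]^2
e^{-2[V(\kappa)-V(1/2)]},
\]
where $V(\kappa)=\sum_{j=1}^N(N+1-j)\sum_\pm g\big(2\pi(j-\frac12\pm\kappa)/L\big)$.
Expand to second order in $\kappa$, using $(\ln G)''(x)=\ln x+O(1/x)$. Up to errors
$O((1+\kappa^2)/L)$, the logarithm of the bracket is $-(\kappa^2-\frac14)\ln N$,
and
\[
V(\kappa)-V(\tfrac12)=(\kappa^2-\tfrac14)\int_0^{2\pi n}(2\pi n-x)g''(x)\,dx
=(\kappa^2-\tfrac14)\ln\frac{\sin\pi n}{\pi n}.
\]
Consequently
\begin{equation}
W(S_\kappa)=\frac{\Phi(\kappa)}L\Big(\frac L\pi\sin\pi n\Big)^{-\alpha(\kappa)}
e^{O((1+\kappa^2)/L)} .
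\label{W0}
\end{equation}
The same holds for $N'=N-1$, since Eq.~(\ref{cauchy}) is symmetric in the two
sets. As a check, $\ln[\pi^{-1/2}\Phi(0)]=-0.3046$, while the fit in
Ref.~\cite{PMS} gives $-0.3047$ for this constant.

Now add the pairs. Set $z=\frac12(N'-N)+\kappa$ and
$\tilde z=\frac12(N'-N)-\kappa$, so that
$\theta\equiv z^2+\tilde z^2=1+\alpha(\kappa)$. In $\sqrt{W(S)/W(S_\kappa)}$, the
particles and holes contribute a Cauchy factor in their mutual distances. In
addition, each pair at the right edge contributes $\phi(a_i)/\phi(-b_i)$, where
\[
\phi(y)=\frac{\prod_{j=0}^{N'-1}[y+j+\frac12]}{\prod_{j=0}^{N-1}[y+z+j+\frac12]},
\qquad
\frac{\phi(c+\frac12)}{\phi(c-\frac12)}=\frac{[c+z]\,[c+N']}{[c]\,[c+N'-\tilde z]},
\]
and $[0]$ is read as 1. The left edge is the same with $z\leftrightarrow\tilde z$.
The ratio $\phi(a_i)/\phi(-b_i)$ telescopes over the integers $-b_i<c<a_i$. Taken
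for all $i$, these are the contents of the boxes of $\lambda$. The product
$H_\lambda$ of the hook lengths of $\lambda$ satisfies
\[
\frac1{H_\lambda}=\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}
{\prod_{i,j}(a_i+b_j)\prod_i(a_i-\frac12)!\,(b_i-\frac12)!}.
\]
Substitute $[y]=(\pi|y|/L)e^{g(2\pi y/L)}$ for the distances within one edge. The
powers of $\pi/L$ cancel, and we obtain exactly
\begin{equation}
\frac{W(S)}{W(S_\kappa)}=m_z(\lambda)\,m_{\tilde z}(\tilde\lambda)\,e^{\Xi},\qquad
m_z(\lambda)=\frac{\prod_{c\in\lambda}(z+c)^2}{H_\lambda^2}.
\label{ratio}
\end{equation}
To write $\Xi$, let $\eta$ be the sum of the Lebesgue measures on the intervals
$[-2\pi b_i/L,\,2\pi a_i/L]$, and define $\tilde\eta$ likewise. Their total mass is
$s$. With $h(x)=\ln\sin(\pi N'/L+x/2)$ and $x_c=2\pi c/L$,
\begin{align}
\Xi={}&2\sum_{c\in\lambda}\Big\{g\Big(x_c+\frac{2\pi z}L\Big)-g(x_c)
+h(x_c)-h\Big(x_c-\frac{2\pi\tilde z}L\Big)\Big\}\nonumber\\
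&-\iint g''(x-x')\,d\eta\,d\eta+\iint h''(x+x')\,d\eta\,d\tilde\eta
+(\text{right}\leftrightarrow\text{left}).
\label{Xi}
\end{align}
Both $g$ and $h$ are smooth in the range (\ref{range}). Hence
$|\Xi|\le K(1+|\kappa|)s$, however many pairs there are. At fixed $\kappa$, the
first line equals $2\int(zg'+\tilde zh')\,d\eta+O(1/L)$. The energy of the state is
\begin{equation}
\varepsilon(S)=2t\int\sin(\pi n+x)\,d(\eta+\tilde\eta)+O\big((1+\kappa^2)/L\big).
\label{energy}
\end{equation}

The $m_z$ are the weights of the $z$-measures on partitions, about which we use
two known facts \cite{zmeasure}. The first is
\[
\sum_{|\lambda|=j}m_z(\lambda)=\frac{z^2(z^2+1)\cdots(z^2+j-1)}{j!}
\sim\frac{j^{z^2-1}}{\Gamma(z^2)} .
\]
The second concerns real noninteger $z$ and partitions of $j$ drawn with
probability proportional to $m_z$. As $j\to\infty$, the point $(a_i/j,b_i/j)$
converges in law on the Thoma simplex, on which the sums
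$\sum_i[(a_i/j)^{k+1}+(-1)^k(b_i/j)^{k+1}]$, $k\ge1$, are continuous functions.
Divided by $k+1$, these sums are the moments of the probability measure $\hat\eta$
on $[-1,1]$ obtained by rescaling $\eta$ in length and in mass. Thus $\hat\eta$
converges in law.

The first fact controls the sum over towers. With
$M=\lfloor\delta L/2\pi\rfloor$, the sum of $m_zm_{\tilde z}$ over the range
(\ref{range}) is $\binom{M+\theta}M\le(M+\theta+1)^\theta/\Gamma(\theta+1)$. By
Eq.~(\ref{W0}), the tower $\kappa$ then has total weight at most
$K^\theta F(\kappa)$ in that range. For large $|\kappa|$, the asymptotics of $G$
and the reflection formula for $\Gamma$ give
$\ln\Phi\le2\kappa^2\ln|\kappa|+O(\kappa^2)$, whereas
$\ln\Gamma(\theta)=4\kappa^2\ln|\kappa|+O(\kappa^2)$. So $F$ decays faster than any
Gaussian, and the limit $L\to\infty$ may be taken tower by tower.

Fix a tower, and call the \emph{shape} of a state the triple formed by
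$|\lambda|/(|\lambda|+|\tilde\lambda|)$ and the two rescaled measures. By
Eqs.~(\ref{Xi}) and (\ref{energy}), the limits of $\Xi$ and of the energy are
continuous functions of $s$ and the shape. The sums over $|\lambda|$ and
$|\tilde\lambda|$ are Riemann sums, and the two facts show that the weights
converge to
\[
\frac{F(\kappa)}{2\pi}\Big(\frac s{2\sin\pi n}\Big)^{\alpha(\kappa)}
e^{\Xi}\,ds\,d{\cal P}(\text{shape}).
\]
Here ${\cal P}$ is a probability measure that does not depend on $s$. It is the
product of a beta distribution with parameters $z^2,\tilde z^2$ and the two
limiting laws. At fixed shape the energy is a smooth function of $s$, vanishing
at $s=0$, with derivative $u_c[1+O(s)]$ uniformly in the shape. For $\delta$ small
we can therefore change variables from $s$ to $\varepsilon$. Summing over towers
gives the density
\[
\rho_Q^\pm(\varepsilon)=\sum_{\kappa\in Q/2\pi+\mathbb Z}\frac{F(\kappa)}{2\pi u_c}
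\Big(\frac\varepsilon{\varepsilon_0}\Big)^{\alpha(\kappa)}
e^{O((1+\kappa^2)\varepsilon)} .
\]
All the terms except $\kappa=Q/2\pi$ have $\alpha(\kappa)\ge0$, and
Eq.~(\ref{charge}) follows.

It remains to pass to the limit inside Eq.~(\ref{fact}). The estimates above are
uniform in $k_*$. Also, the twist enters the Hamiltonian through a single bond.
By Duhamel's formula, the Fourier transform of $\rho_Q^\pm$ at time $\tau$ is
Lipschitz in $Q$ with constant $2t|\tau|$, for all $L$. Convergence against smooth
test functions is therefore uniform in $Q$, as required.

The two parts can now be combined. For every spin state, Eqs.~(\ref{fact}) and
(\ref{charge}) give
\begin{equation}
\left.\begin{array}{c}A(\varepsilon_F+\varepsilon)\\
B(\varepsilon_F-\varepsilon)\end{array}\right\}
=\frac{1}{2\pi\sqrt{t\varepsilon}}\int F\Big(\frac Q{2\pi}\Big)\,
e^{-\ell Q^2/2\pi^2}\,d\mu_\pm(Q)+O(1),
\label{master}
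\end{equation}
which accounts for every divergent term. The filling has dropped out of the
prefactor because $\sqrt{\varepsilon_0}/u_c=1/\sqrt t$.

To prove Eq.~(\ref{main}), consider
$I(\ell)=\int e^{-\ell Q^2/2\pi^2}d(\mu_++\mu_-)$. Replacing the Gaussian by its
$2\pi$-periodic sum changes $I$ by $O(e^{-\ell/2})$. The periodic sum has Fourier
coefficients $\sqrt{\pi/2\ell}\,q_m$, with $q_m=e^{-\pi^2m^2/2\ell}$. By
Eq.~(\ref{mom}), the two measures have opposite moments, displaced by one step.
Hence
\[
I(\ell)=\sqrt{\frac\pi{2\ell}}\Big[1+2\int\Theta\,d\mu_-\Big]+O(e^{-\ell/2}),
\qquad \Theta(Q)=\sum_{m\ge0}(q_m-q_{m+1})\cos mQ .
\]
The coefficients of $\Theta$ are positive and sum to 1. So $|\Theta|\le1$, and
$I(\ell)\le K/\sqrt\ell$ for $\ell\ge1$. Since both measures are positive, the
choice $\ell=x^{-2}$ gives $\mu_-([-x,x])\le Kx$, whatever the spin state.

Next, extend the sequence $q_m-q_{m+1}$ by zero to $m<0$. The absolute values of
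its second differences sum to $O(1/\ell)$, so two summations by parts give
$|\Theta|\le K/(\ell Q^2)$. Together these bounds yield
\[
\int|\Theta|\,d\mu_-\le\int\min\Big(1,\frac K{\ell Q^2}\Big)d\mu_-
\le\frac K{\sqrt\ell},\qquad
I(\ell)=\sqrt{\frac\pi{2\ell}}\,\big[1+O(\ell^{-1/2})\big].
\]
Finally, $F(Q/2\pi)=F(0)+O(Q^2)$, and the $O(Q^2)$ term contributes
$O(I(\ell/2)/\ell)$ to the integral in Eq.~(\ref{master}). As
$F(0)=G(3/2)^4/\sqrt\pi$, this proves Eq.~(\ref{main}).

For the Heisenberg ground state, the densities (\ref{CD}) are analytic around
$Q=0$. Laplace's method applied to Eq.~(\ref{master}) gives the complete
asymptotic expansions
\begin{equation}
\left.\begin{array}{c}A(\varepsilon_F+\varepsilon)\\
B(\varepsilon_F-\varepsilon)\end{array}\right\}
\sim{\cal N}(\varepsilon)\sum_{j\ge0}\frac1{j!}\Big(\frac{\pi^2}{2\ell}\Big)^j
\frac{d^{2j}}{dQ^{2j}}\left[\frac{F(Q/2\pi)}{F(0)}
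\left\{\begin{array}{c}C(Q)\\D(Q)\end{array}\right\}\right]_{Q=0}.
\label{series}
\end{equation}
The leading terms are $\gamma{\cal N}$ and $(1-\gamma){\cal N}$, and both are
nonzero by Eq.~(\ref{bounds}).

This also locates the exponent of Ref.~\cite{PMS}. Keep the first
$J=\lfloor\ell/8\rfloor$ terms of Eq.~(\ref{series}), and fix $Q_1<\pi/2$. The
bracket is analytic for $|Q|<\pi/2$. By Cauchy's estimates, its Taylor remainder
for $|Q|\le Q_1$ and its Taylor polynomial for $|Q|\ge Q_1$ are both at most a
constant times $(Q/Q_1)^{2J}$. The Gaussian average of this quantity is
\[
(2J-1)!!\,\Big(\frac{\pi^2}{\ell Q_1^2}\Big)^J
\le\sqrt2\,e^{-J}\Big(\frac{\pi}{2Q_1}\Big)^{2J}.
\]
The region $|Q|>Q_1$ contributes $O(e^{-\ell Q_1^2/2\pi^2})$ to the integral in
Eq.~(\ref{master}). Taking $Q_1$ close to $\pi/2$, we conclude that the truncated
series gives $A$ and $B$ with an error $O(\varepsilon^{-3/8-\delta'})$ for every
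$\delta'>0$. The term of order $\varepsilon^{-3/8}$, which
Refs.~\cite{PMS,MFG} derive from the singularity at $Q=\pm\pi/2$, is thus of the
size of this remainder. We have bounded that term but not computed it, and we
have no closed form for $\gamma$.

These results concern the limit $U\to+\infty$. At large finite $U$ they are
expected to apply for $t^2/U\ll\varepsilon\ll t$, with the Luttinger exponent
recovered at lower energy; we have not proved this crossover. For photoemission
and tunneling experiments in that window, the main consequence is that the spins
can only move the leading singularity from one side of the Fermi energy to the
other. By Eq.~(\ref{master}), the share of $A$ is 1 for fully polarized spins
($w_m=1$), the setting of the logarithmic diffusion of Ref.~\cite{ZCG}. It is
$2/3$ for disordered spins ($w_m=2^{-m}$), as found in Ref.~\cite{MFG}, and it is
below $0.172$ in the antiferromagnetic ground state. The asymmetry therefore
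probes the spin correlations, while the leading term of the symmetrized spectrum
depends on the hopping $t$ alone. Since the corrections decrease only
logarithmically, comparisons at finite energy should use Eq.~(\ref{master}),
which has no adjustable cutoff.

\end{document}
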